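# The Cooperation Gain and the Sum-Rate Capacity of Rayleigh Block-Fading Multiple-Access Channels at Finite SNR

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive finite-SNR upper bounds on the sum-rate capacity of the Rayleigh block-fading multiple-access channel without a priori channel state information. The bounds exploit the independence of the users. Let the coherence interval $T$ exceed the total number of antennas, and let the SNR be at least a constant times $\sqrt{(\log T)/T}$. If there are more transmit than receive antennas, the SNR must also be at most exponential in $T$. We show that unitary space-time modulation (USTM) then achieves the cooperative capacity exactly. Independent users achieve strictly less, and we determine their loss up to $O(T^{-2}\log T)$. At every fixed SNR, per-user USTM falls short of the sum-rate capacity by $\Theta(T^{-2})$, and a nonisotropic input outperforms it. For two single-antenna users and at least two receive antennas, this input is optimal up to $o(T^{-2})$.

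## I. Introduction

In a cellular uplink with mobile terminals, the fading must be learned anew in each coherence interval. Capacity without a priori channel state information (CSI) accounts for this cost. We study it for a Rayleigh block-fading multiple-access channel (MAC) with $M$ transmit antennas in total, $N$ receive antennas, coherence interval $T$, and SNR $\rho$.

For point-to-point links, Marzetta and Hochwald [2] showed that isotropic inputs are optimal. If $M\le N$ and $T\ge M+N$, USTM [3] achieves capacity up to a term that vanishes as $\rho\to\infty$ [4]. If $2M\le T<M+N$, it does not [5]. The USTM rate can be evaluated numerically [6]. At low SNR, peaky signals are needed unless $T$ is roughly $\rho^{-2}$ or larger [7]. With single antennas, the optimal input norm takes finitely many values [8]. None of these results identifies the optimal input at a finite SNR.

For the MAC, Shamai and Marzetta [9] gave coarse sum-rate bounds, and degrees-of-freedom regions were studied in [10], [11]. The closest work is that of Devassy *et al.* [1]. Their upper bound [1, Thm. 1] lets the users cooperate and applies duality [12]. Their lower bound lets each user send its own USTM signal (MAC-USTM). Numerically the two bounds are close. However, a cooperative bound cannot tell whether cooperation helps at all, or how far MAC-USTM is from optimal.

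*Contributions:* In the range (2) below, we determine the best possible cooperative bound (Theorem 1). Our main result is a strictly smaller upper bound, which meets the MAC-USTM lower bound to within $O(T^{-2})$ (Theorem 2). A new lower bound shows that this order cannot be improved (Theorem 3). For two single-antenna users we also find the coefficient of $T^{-2}$ (Theorem 4).

Our auxiliary output distribution is the one induced by USTM over the noisy channel, as suggested for single antennas in [13]. We keep the output relative entropy that the duality bound discards. Independent users can be orthogonal only by preferring fixed subspaces, and this term penalizes such a preference. Using output relative entropy to control quadratic forms of the input is an idea found in [14].

*Notation:* Logarithms are natural, $\|\cdot\|$ is the Frobenius norm, and $\|\cdot\|_{\rm op}$ is the operator norm. A Gaussian matrix has i.i.d. $\mathcal{CN}(0,1)$ entries. Positive constants $c$, and the constants in $O(\cdot)$, $\lesssim$ and $\asymp$, depend only on the antenna numbers. They may also depend on $\rho_0$ when $\rho\ge\rho_0$ is assumed.

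## II. System Model

There are $K$ users. User $i$ has $n_i$ antennas, and $M=\sum_i n_i$. In one coherence interval,
$$Y=HX+W .\tag{1}$$
Here $X\in\mathbb C^{M\times T}$ stacks the signals $X_i\in\mathbb C^{n_i\times T}$. The matrices $H\in\mathbb C^{N\times M}$ and $W\in\mathbb C^{N\times T}$ are Gaussian and unknown to all terminals, and $H,W,X$ are independent.

Put $\beta=T\rho/M$. The sum-rate capacity $C$ is the supremum of $I(X;Y)/T$ over independent $X_i$ with $\mathbb E\|X_i\|^2\le n_i\beta$. The cooperative capacity $C_{\rm co}$ is the supremum over all $X$ with $\mathbb E\|X\|^2\le M\beta$.

USTM is the input $\sqrt\beta\,\Phi$, with $\Phi$ uniform among the $M\times T$ matrices with orthonormal rows. We denote its rate by $R_{\rm U}$. MAC-USTM is the input
$$X_i=\sqrt\beta\,(\Gamma_i\Gamma_i^\dagger)^{-1/2}\Gamma_i ,$$
where the $\Gamma_i$ are the row blocks of a Gaussian $M\times T$ matrix $\Gamma$. We denote its rate by $R_{\rm M}$.

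## III. Bounds on Capacity

Let $\kappa$ be a sufficiently large constant that depends only on the antenna numbers. We call $(T,\rho)$ *admissible* if
$$T>M+N,\qquad \rho\ge\kappa\sqrt{\frac{\log T}{T}},\qquad\text{and, when }M>N,\quad \log(1+T\rho)\le \frac T\kappa .\tag{2}$$
Every fixed $\rho>0$ is admissible for large $T$. If $M\le N$, every fixed $T>M+N$ is admissible for large $\rho$.

**Theorem 1.** *If $(T,\rho)$ is admissible, then $C_{\rm co}=R_{\rm U}$. If $T$ is sufficiently large and $0<\rho\le\kappa^{-1}\sqrt{(\log T)/T}$, then $C_{\rm co}>R_{\rm U}$.*

*Proof:* See Appendix B.

The SNR threshold in (2) thus has the right order. Every cooperative bound, including [1, Thm. 1], is at least $R_{\rm U}$. To state a smaller bound, let $G$ be a Gaussian $N\times M$ matrix, put $B_s=I-(I+sG^\dagger G)^{-1}$, and define
$$\gamma=\frac{\mathbb E\big[M(\operatorname{tr}B_{\rho/M})^2-\operatorname{tr}B_{\rho/M}^2\big]}{M(M^2-1)},\qquad \nu=M^2-\sum_i n_i^2,\qquad p=\min(1,\rho).$$
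We have $\gamma\asymp p^2$. If $M\le N$, then $\gamma\to1$ as $\rho\to\infty$.

**Theorem 2.** *Let $K\ge2$. For all admissible $(T,\rho)$,*
$$C\le R_{\rm U}-\frac{c\,p^2}{T}\tag{3}$$
*and*
$$C=R_{\rm U}-\frac{\nu\gamma}{2T}+O\Big(\frac{\log T}{T^2}\Big).\tag{4}$$
*If also $\rho\ge\rho_0$ for some fixed $\rho_0>0$, then*
$$R_{\rm M}\le C\le R_{\rm M}+O(T^{-2}).\tag{5}$$
*The upper bounds remain valid under time sharing with only a total average power constraint.*

*Proof:* See Appendix C.

Cooperation is therefore worth $\nu\gamma/2+O(T^{-1}\log T)$ nats per coherence interval. For $M\le N$ single-antenna users, this tends to $M(M-1)/2$ as $T$ and $\rho$ grow.

Next we improve the lower bound. The *triangular input* is defined like MAC-USTM, except that the independent entries of $\Gamma$ are distributed as follows:
$$\Gamma_{kl}=0\ \ (l<k),\qquad \Gamma_{kk}>0,\ \ \Gamma_{kk}^2\sim\mathrm{Gamma}(M-k+1,1),\qquad \Gamma_{kl}\sim\mathcal{CN}(0,1)\ \ (l>k).$$
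The users remain independent and meet their power constraints. We denote the rate by $R_\triangle$. The construction comes from Bartlett's decomposition [16]. Confining users to subspaces has also been used in constellation design [15].

**Theorem 3.** *Let $K\ge2$ and $\eta=\sum_{i<j}n_in_j^2+\sum_{i<j<k}n_in_jn_k$. For admissible $(T,\rho)$,*
$$C\ge R_\triangle=R_{\rm M}+\frac{\eta\gamma}{T^2}+O(T^{-5/2}).$$

*Proof:* See Appendix D.

Hence $C-R_{\rm M}=\Theta(T^{-2})$ at every fixed SNR. For two single-antenna users, the triangular input attains the exact coefficient.

**Theorem 4.** *Let $K=M=2$ and $N\ge2$. As $T\to\infty$, uniformly in $\rho\ge\rho_0$,*
$$C=R_{\rm M}+\frac{\gamma}{T^2}+o(T^{-2})=R_\triangle+o(T^{-2}).$$

*Proof:* See Appendix E.

## IV. Conclusion

In the range (2), USTM is exactly optimal for cooperating users. At fixed SNR, independence costs $\Theta(T^{-1})$, and restricting independent users to MAC-USTM costs a further $\Theta(T^{-2})$.

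We have not evaluated $\kappa$ or the implied constants. The bounds of [1] therefore remain the tool for numerical work at a given small $T$, and outside (2). The coefficient of $T^{-2}$ in $C-R_{\rm M}$ remains open beyond Theorem 4.

## Appendix A: Preliminary Results

Throughout, $(T,\rho)$ is admissible, so $T\ge2M$ and $\beta\ge\sqrt T$. We first choose a large threshold $T_0$ and then take $\kappa$ large. The case $T<T_0$ thus occurs only when $M\le N$ and $\rho$ is large. Put
$$T'=T-M,\qquad \theta=\frac{\beta}{1+\beta},\qquad s=\frac{1+\beta}{T'}\asymp\rho,\qquad B=B_s .$$
To an input matrix $X$ we associate
$$A=\frac{XX^\dagger-\beta I}{1+\beta}\succeq-\theta I,\qquad Z=B^{1/2}AB^{1/2}.$$
For $x>-1$ let
$$d(x)=x-\log(1+x),\qquad d_4(x)=d(x)-\frac{x^2}2+\frac{x^3}3,\qquad d_*=\min(d,d_4).$$
Both $d$ and $d_4$ are convex, nonnegative, and zero at the origin. Applied to a Hermitian matrix, these three functions denote the sum over its eigenvalues. Let $\phi(A)=\min(\|A\|^2,\|A\|)$, so that $\phi(A)\lesssim d(A)$.

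### A. Relative Entropy to the USTM Output

Let $Q$ be the output law under USTM, with density $q$. By unitary invariance, $D(P_{Y|X}\|Q)$ is a function $f(A)$ of the spectrum of $A$, and $f(0)=TR_{\rm U}$.

**Lemma 1.** *There is a function $u$ with $|u|\lesssim\log T$ such that*
$$f(A)={\rm const}+Nd(A)+T'\,\mathbb E\log\det(I+Z)+r(A),\qquad r(A)=\mathbb E\,u\big(G(I+A)^{1/2}\big).$$
*If $M\le N$ and $T$ is fixed, then $u$ can be chosen to vanish almost everywhere as $\rho\to\infty$.*

*Proof:* The density $q(Y)$ is proportional to $e^{-\|Y\|^2}\mathbb E\,e^{\theta\|Y\Phi^\dagger\|^2}$. Let $x_1\ge\dots\ge x_T$ be the eigenvalues of $\theta Y^\dagger Y$, which we may take to be diagonal.

A left unitary factor brings $\Phi$ to the form $[(I-VV^\dagger)^{1/2},V]$. The matrix $V$ is uniform on $\mathcal B=\{V\in\mathbb C^{M\times T'}:VV^\dagger\preceq I\}$. Indeed, both laws are bi-unitarily invariant, and under both the eigenvalues $t_j$ of $VV^\dagger$ have the Jacobi density proportional to $\prod_j t_j^{T-2M}\prod_{j<l}(t_j-t_l)^2$. Indexing the columns of $V$ by $l>M$, we get
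$$-\log q(Y)={\rm const}+\frac{\|Y\|^2}{1+\beta}+\sum_{l>M}x_l+L,\qquad L=-\log\mathbb E\,e^{-\sum_{j\le M<l}(x_j-x_l)|V_{jl}|^2}.\tag{6}$$

Let $\psi(x)=\min_{0<t\le1}(xt-T'\log t)$. We claim that
$$0\le\sum_{j\le M}\psi(x_j)-L\le O(\log T)+M\sum_{l>M}\log(1+x_l).\tag{7}$$
For the first inequality, restrict $V$ to $\operatorname{diag}(\sqrt{t_j})\mathcal B$. This set has relative volume $\prod_jt_j^{T'}$, and on it row $j$ has squared norm at most $t_j$.

For the second, enlarge $\mathcal B$ to the product of the $M$ unit balls of its rows. This costs a factor $T^{O(1)}$, because $\operatorname{vol}\mathcal B=\pi^{MT'}\prod_{j=0}^{M-1}j!/(T'+j)!$ [17]. Bound the indicator of the $j$th ball by $e^{z(1-\|v\|^2)}$, with $z=1+(T'-x_j)^+$. Since $x_j-x_l+z\ge\max(x_j,T')/(1+x_l)$, row $j$ contributes at most
$$T'!\,e^z\prod_{l>M}(x_j-x_l+z)^{-1}\lesssim\sqrt T\,e^{-\psi(x_j)}\prod_{l>M}(1+x_l).$$
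This proves (7).

Put $\chi(x)=T'+T'\log(x/T')$ and $\omega(x)=x-\chi(x)\ge0$. Then
$$\sum_{l>M}x_l+\sum_{j\le M}\psi(x_j)=\sum_{j\le N}\chi(x_j)+\sum_{j\in\mathcal I}\omega(x_j),$$
where $\mathcal I=\{j\le N: j>M\text{ or }x_j\le T'\}$.

Given $X$, the matrix $YY^\dagger$ is distributed as $(1+\beta)\hat G\hat G^\dagger+S$. Here $\hat G=G(I+A)^{1/2}$, and $S$ is an independent Wishart matrix with $T'$ degrees of freedom. Let $\mu_1\ge\dots\ge\mu_N$ be the eigenvalues of $\theta S$. Weyl's inequalities give $x_j\ge\mu_N$ for $j\le N$, and $x_l\le\mu_1$ for $l>M$. Hence $\omega(x_j)\le\omega(\mu_1)+\omega(\mu_N)$ for $j\in\mathcal I$.

Each principal minor of $S$ of order $k$ has expected logarithm at least $k\log(T'-N)$. Therefore
$$\mathbb E\sum_j\omega(\mu_j)=NT'(\theta-1-\log\theta)-T'\,\mathbb E\log\det(S/T')=O(1).$$
Also $\mathbb E\log(1+\mu_1)\lesssim\log T$. Finally, for $P\succeq0$,
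$$\log\det\big(P+(T'-N)I\big)\le\mathbb E\log\det(P+S)\le\log\det(P+T'I).$$
The upper bound is Jensen's inequality. For the lower bound, diagonalize $P$, expand in principal minors of $S$, and use convexity of log-sum-exp, as in [18]. The two bounds differ by $O(1/T)$. Altogether,
$$\mathbb E[-\log q(Y)\mid\hat G]={\rm const}+\|\hat G\|^2+T'\log\det(I+s\hat G\hat G^\dagger)+u(\hat G),\qquad |u|\lesssim\log T .$$
Now average over $G$, use $\det(I+s\hat G\hat G^\dagger)=\det(I+sGG^\dagger)\det(I+Z)$, and subtract the conditional entropy ${\rm const}+N\log\det(I+A)$. This gives the formula.

For the last claim, fix $\hat G$ of rank $M$ and let $\beta\to\infty$. For $j\le M$, the ratios $x_j/\beta$ tend to the eigenvalues of $\hat G^\dagger\hat G$. The sum $\sum_{l>M}x_l$ tends to the trace of $S$ on the orthogonal complement of the range of $\hat G$, whose mean does not depend on $\hat G$. A Gaussian integral gives $L-T'\sum_{j\le M}\log x_j\to\log(\operatorname{vol}\mathcal B/\pi^{MT'})$. The bounds above justify dominated convergence in (6). Subtracting from $u$ its value at one fixed full-rank matrix proves the claim. ∎

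The function $r$ integrates $u$ against the law $\mathcal N_A$ of $\hat G$. Differentiating this Gaussian density shows that the derivatives of $r$ up to order five are $O(\log T)$ on $\|A\|\le1/2$.

### B. The Penalty for Nonorthogonality

Write $f(A)=f(0)+\lambda\operatorname{tr}A-\Psi(A)$, where $\Psi$ and its gradient vanish at $0$. By Lemma 1,
$$\Psi(A)=T'\,\mathbb E\,d(Z)-Nd(A)-r_1(A),\qquad |r_1(A)|\lesssim\phi(A)\log T,\tag{8}$$
where $r_1$ is $r$ minus its affine part at $0$. Let $\Psi_k$ be the Taylor term of $\Psi$ of degree $k$. By invariance, $\Psi_2(A)=\alpha\|A\|^2+\alpha'(\operatorname{tr}A)^2$.

**Lemma 2.** *We have $\lambda\ge0$, and for all $A\succeq-\theta I$,*
$$Tp^2\phi(A)\lesssim\Psi(A)\lesssim Td(A).\tag{9}$$
*If $M\ge2$, then $\alpha\theta^2=T\gamma/2+O(\log T)$. If $T\ge T_0$, then*
$$\Psi(A)\ge\Psi_2(A)-\frac{T'}3\mathbb E\operatorname{tr}Z^3+\frac{T'}2\mathbb E\,d_4(Z)-O(\|A\|^3\log T).\tag{10}$$
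*When $M\le N$, the factor $T'/2$ in (10) may be replaced by $T'-O(1)$.*

*Proof:* By Ostrowski's theorem [19, Thm. 4.5.9], the eigenvalues of $Z$ are those of $A$ multiplied by factors lying between the extreme eigenvalues of $B$. Thus $d(Z)\le d(A)$, which gives the upper bound in (9).

The top eigenvector of $B$ is uniform and independent of the top eigenvalue. That eigenvalue is at least $\sigma=s/(1+s)\asymp p$ with probability at least $1/e$. Hence $\|Z\|_{\rm op}\gtrsim p\|A\|$ with probability bounded away from zero. It follows that
$$\mathbb E\,d(Z)\gtrsim p^2\phi(A),\qquad \mathbb E\,d_*(Z)\gtrsim\min(1,p\|A\|)^4.\tag{11}$$

Let $T\ge T_0$. We claim that for $\|A\|\ge1/2$,
$$Nd(A)\le O(\|A\|\log T)+\tfrac12T'\,\mathbb E\,d_*(Z).\tag{12}$$
If $M>N$, use $d(A)\le\operatorname{tr}A+M\log(1+\beta)$. The last term is $O(\log T)$ for $\rho\le1$. For $\rho>1$ it is at most $MT/\kappa$, and (11) applies.

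If $M\le N$, then $B\succeq\sigma I$ on the event $G^\dagger G\succeq I$, which has positive probability. For $-\theta\le x\le0$,
$$d(x)-d(\sigma x)\le\log\big(1+(1-\sigma)\beta\big)\le\log(1+T'),\qquad d(\sigma x)\le d_*(\sigma x)+1 .$$
For $x\ge0$ we have $d(x)\le x$. This proves (12), with $O(1)$ in place of $T'/2$.

By (8) and (12), $\Psi(A)\ge\frac12T'\mathbb E\,d(Z)-O(\phi(A)\log T)$ for all $A$. The ratio $Tp^2/\log T$ is as large as we wish, so (11) gives (9). Inequality (10) follows from Taylor's theorem for $Nd+r_1$ when $\|A\|\le1/2$, and from (12) otherwise.

Now fix $T<T_0$, so that $M\le N$, and let $\beta\to\infty$. On the event $G^\dagger G\succeq\epsilon I$, the same comparison gives
$$d(Z)\ge(1-o(1))d(A)-M\log(1+T'/\epsilon).$$
Choose $\epsilon$ so that this event has probability close to one. Since $T'\ge N+1$ and $|r_1(A)|\le O(1)+o(1)\|A\|$, we get $\Psi\ge d/4-O(1)$. Hence $\Psi\ge d/8$ outside a fixed sublevel set of $d$, which is compact and convex. On that set, $\Psi\to(T'-N)d$ together with its first two derivatives, because $B\to I$ and $u\to0$ boundedly. So (9) holds for large $\beta$.

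Since $f\ge0$ and $\Psi\ge0$, taking $A=tI$ with $t\to\infty$ shows that $\lambda\ge0$.

Finally, the sum of $\operatorname{tr}(BABA)$ over an orthonormal basis of traceless Hermitian matrices $A$ is $(\operatorname{tr}B)^2-\operatorname{tr}B^2/M$. Thus $\alpha=T'\gamma_s/2+O(\log T)$, where $\gamma_s$ is $\gamma$ with $s$ in place of $\rho/M$. Both $\theta$ and $sM/\rho$ equal $1+O(1/(pT))$, and $|s\,\partial_s\gamma_s|\lesssim p^2$. The formula for $\alpha\theta^2$ follows. ∎

For any input of finite power, put $D=D(P_Y\|Q)$. The identity $I(X;Y)=\mathbb Ef(A)-D$ becomes
$$I(X;Y)=TR_{\rm U}+\lambda\,\mathbb E\operatorname{tr}A-J,\qquad J=\mathbb E\Psi(A)+D .\tag{13}$$
The total power constraint says that $\mathbb E\operatorname{tr}A\le0$.

### C. From Output Isotropy to Input Isotropy

Let $A_{ij}$ be the blocks of $A$, indexed by users. For $\delta_0\le1$, let $\Omega$ be the event that $\|A_{ii}\|\le\delta_0$ for all $i$, and write $\mathbb E'=\mathbb E[\,\cdot\mid\Omega]$. Let $y=hX+w$ be the first row of $Y$, and $v=y/\|y\|$.

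Under $Q$ the vector $v$ is uniform on the sphere. Data processing and the Donsker–Varadhan inequality give, for bounded $g$,
$$\mathbb E\,g(v)\le D+\log\mathbb E_{\rm unif}\,e^{g(v)} .\tag{14}$$

**Lemma 3.** *Suppose $\mathbb P(\Omega)\ge1/2$, and let $\xi$ be a row of $\sqrt{T/(1+\beta)}\,X$. If $g$ is a homogeneous harmonic polynomial of degree $2m$ on $\mathbb C^T$ and $m,k\in\{1,2\}$, then*
$$\mathbb E'|g(\xi)|^k\lesssim(T/p)^{mk}\,\mathbb E|g(v)|^k .\tag{15}$$
*Moreover, $\mathbb E'|\xi F\xi^\dagger|\lesssim(1+D)/p$ for every traceless Hermitian $F$ with $\|F\|=1$.*

*Proof:* Let $x$ be the corresponding row of $X$. The polynomial $h\mapsto g(hX)$ on $\mathbb C^M$ has degree at most four and equals $g(x)$ at a coordinate vector. By equivalence of norms,
$$|g(x)|^k\lesssim\mathbb E_h\big[\,|g(hX)|^k\ \big|\ \|h\|\le1\big].$$
By the mean value property, $g(hX)$ is the average of $g(y)$ over $w$ conditioned on $\|w\|^2\le2T$. The events $\Omega$, $\{\|h\|\le1\}$ and $\{\|w\|^2\le2T\}$ are independent, with probabilities bounded below. On their intersection, $T\|y\|^2/(1+\beta)\lesssim T/p$. Jensen's inequality and homogeneity give (15).

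A Gaussian vector is a uniform direction times an independent radius of mean square $T$. Jensen's inequality therefore gives
$$\mathbb E_{\rm unif}\,e^{\pm TvFv^\dagger/2}\le\det(I\mp F/2)^{-1}\le e^{1/4}.\tag{16}$$
By (14), $T\,\mathbb E|vFv^\dagger|\le2(1+D)$. Now apply (15) to the harmonic polynomial $\xi F\xi^\dagger$. ∎

## Appendix B: Proof of Theorem 1

The first claim follows from (13), because $\lambda\ge0$ and $J\ge0$.

For the second claim, duality with the law of $W$ gives $TR_{\rm U}\le MN(\beta-\log(1+\beta))$. Following [7], send i.i.d. Gaussian symbols of variance $P_*=\sqrt{(\log T)/T}$ with probability $\beta/(TP_*)$, and send zero otherwise. Conditioning on this choice and using $I(X;Y)\ge I(X;Y|H)-I(H;Y|X)$, we get
$$TC_{\rm co}\ge\frac{\beta}{TP_*}\Big(T\,\mathbb E\log\det(I+P_*HH^\dagger)-MN\log(1+TP_*)\Big)\ge MN\beta-O(\beta P_*).$$
Here $\beta\le TP_*/(\kappa M)$, and $\log(1+\beta)/\beta$ is decreasing. Hence $\log(1+\beta)\gtrsim\kappa\beta P_*$ for large $T$. Since $\kappa$ is large, $C_{\rm co}>R_{\rm U}$. ∎

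## Appendix C: Proof of Theorem 2

Put
$$J_0=\frac{\alpha\theta^2\nu}{T}=\frac{\nu\gamma}2+O\Big(\frac{\log T}T\Big).$$
Appendix D, which does not use this appendix, shows that MAC-USTM has $J_{\rm M}=J_0+O(1/T)$. It remains to bound $J$ from below for independent users. We do so without any power constraint, so averaging (13) also covers time sharing.

### A. The Case $T\ge T_0$

Here $\alpha\asymp Tp^2$ and $J_0\asymp p^2$. We may assume $J\le2J_0$, so that $D\lesssim1$. Fix a small $\delta_0$, and enlarge $T_0$ accordingly. By (9), $\Psi\gtrsim Tp^2\delta_0^2$ on $\Omega^c$. Hence $\Psi\ge2J_0$ on $\Omega^c$, and $\mathbb P(\Omega)\ge1/2$. The users remain independent given $\Omega$.

Split $A=A_{\rm d}+A_{\rm o}$ into its block-diagonal and off-diagonal parts, and let $\delta^2=\mathbb E'\|A_{\rm d}\|^2$. Write
$$\Sigma_i=\frac T{1+\beta}\mathbb E'[X_i^\dagger X_i]=t_iI+\Delta_i,\qquad \operatorname{tr}\Delta_i=0,\qquad t_i=\theta n_i+\mathbb E'\operatorname{tr}A_{ii}.$$
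Lemma 3 gives $\|\Delta_i\|\lesssim1/p$, and hence $\|\Sigma_i\|_{\rm op}\lesssim1/p$. By independence,
$$\mathbb E'\|A_{\rm o}\|^2=\sum_{i\ne j}\Big(\frac{t_it_j}T+\frac{\operatorname{tr}\Delta_i\Delta_j}{T^2}\Big)=\frac{\theta^2\nu}T+O\Big(\frac\delta T+\frac1{p^2T^2}\Big).\tag{17}$$

Next we bound the cubic term in (10). The invariant form $\mathbb E_G\operatorname{tr}Z^3$ is a combination of $\operatorname{tr}A^3$, $\operatorname{tr}A\operatorname{tr}A^2$ and $(\operatorname{tr}A)^3$, with coefficients $O(p^3)$. Its terms linear in $A_{\rm o}$ vanish. The others are controlled by
$$\mathbb E'\|A_{\rm d}\|^3\lesssim\delta_0\delta^2,\qquad \mathbb E'\big[\|A_{\rm d}\|\|A_{\rm o}\|^2\big]\lesssim\frac\delta{pT},\qquad |\mathbb E'\operatorname{tr}A_{\rm o}^3|\lesssim\frac1{p^2T^2}.$$
For the second bound, consider $\|A_{kk}\|\|A_{ij}\|^2$ with $i\ne j$. By symmetry we may assume $j\ne k$. Averaging first over user $j$ bounds $\|A_{ij}\|^2$ by $O(\|\Sigma_j\|_{\rm op}/T)$. For the third bound, $\mathbb E'\operatorname{tr}A_{\rm o}^3$ is the sum of $T^{-3}\operatorname{tr}(\Sigma_i\Sigma_j\Sigma_k)$ over distinct $i,j,k$, and $\operatorname{tr}\Sigma_k\lesssim T$.

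On $\Omega$ the norm $\|A\|$ is bounded. By (11), the last two terms of (10) therefore sum to at least
$$cTp^4\|A\|^4-O(\|A\|^3\log T)\ge-O(\varepsilon)\|A\|^2,\qquad \varepsilon=\min\Big(\log T,\frac{\log^2T}{Tp^4}\Big).$$
Also $\Psi_2(A)=\alpha\|A_{\rm o}\|^2+\Psi_2(A_{\rm d})$, and $\Psi_2(A_{\rm d})\gtrsim Tp^2\|A_{\rm d}\|^2$ by (9). Since $\delta_0$ and $\varepsilon/(Tp^2)$ are small, these estimates combine to
$$\mathbb E'\Psi\ge J_0+cTp^2\delta^2-O(p^2\delta)-O\Big(\frac{1+\varepsilon}T\Big).$$
The term $O(p^2\delta)$ is absorbed by its two neighbors. Adding the contributions of $\Omega^c$ and $D$ gives
$$J\ge J_0-O\Big(\frac{1+\varepsilon}T\Big)+D+cTp^2\delta^2+\frac12\mathbb E[\Psi;\Omega^c].\tag{18}$$
Since $\varepsilon\le\log T$, this proves (3) and (4). For $\rho\ge\rho_0$ we have $\varepsilon=O(1)$, which proves (5).

### B. The Case $T<T_0$

Claims (4) and (5) follow from $J\ge0$ and $J_{\rm M}=O(1)$. If (3) failed, then for some fixed $T$ there would be independent inputs with $\beta\to\infty$ and $J\to0$.

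By (9), a subsequence of $X/\sqrt\beta$ converges in law to some $X_\infty$ with independent blocks and orthonormal rows. By Pinsker's inequality, $HX_\infty$ has the law of $H\Phi$. Since $N\ge M$, the row space $\mathcal V$ of $X_\infty$ is uniformly distributed.

Independent blocks that are almost surely orthogonal have second-moment matrices with orthogonal ranges. Hence there is a fixed subspace $\mathcal U$ such that $\mathcal V$ almost surely meets both $\mathcal U$ and $\mathcal U^\perp$ nontrivially. For uniform $\mathcal V$, this requires $T-M<\dim\mathcal U<M$, which contradicts $T\ge2M$. ∎

## Appendix D: Proof of Theorem 3

Let $U$ be an upper triangular $M\times M$ matrix with independent entries. Its diagonal is positive with $U_{kk}^2\sim\mathrm{Gamma}(T-k+1,1)$, and its entries above the diagonal are $\mathcal{CN}(0,1)$. Bartlett's decomposition [16] states that $U^\dagger U$ is Wishart with $T$ degrees of freedom. For MAC-USTM we may thus take $\Gamma=U^\dagger\Xi\Phi$, where $\Xi$ is a Haar unitary matrix and $U,\Xi,\Phi$ are independent.

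The triangular matrix $\Gamma$ has the law of the triangular factor in the QR decomposition of a Gaussian $M\times T$ matrix $\Gamma_0$. Let $\Phi$ now be the orthonormal basis of the row space of $\Gamma_0$ whose first $M$ columns are upper triangular with positive diagonal. Then $\Gamma_0\Phi^\dagger$ is independent of $\Phi$, is bi-unitarily invariant, and has the singular values of $\Gamma_0$. Its triangular factor is therefore distributed as $U$. So for the triangular input we may take $\Gamma=U\Phi$.

Let $S=\Gamma\Gamma^\dagger$, which equals $U^\dagger U$ or $UU^\dagger$, and let $S_{\rm d}$ be its block-diagonal part. In both cases $A=\theta(S_{\rm d}^{-1/2}SS_{\rm d}^{-1/2}-I)$ is bounded and has zero diagonal blocks. By Hadamard's inequality,
$$\|A\|^2\lesssim d(A)\le\sum_k\log(S_{kk}/U_{kk}^2).$$
The $m$th moment of the right side is $O(T^{-m})$ for each fixed $m$. The derivatives of $\Psi$ up to order five are $O(T)$ near $0$. Taylor's theorem and (9) give
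$$\mathbb E\Psi(A)=\alpha\,\mathbb E\|A\|^2+\mathbb E\Psi_3(A)+\mathbb E\Psi_4(A)+O(T^{-3/2}),\tag{19}$$
where $\Psi_3(A)$ is an $O(T)$ multiple of $\operatorname{tr}A^3$.

*Moments.* For MAC-USTM, independence and isotropy give
$$\mathbb E\|A\|^2=\frac{\theta^2\nu}T,\qquad \mathbb E\operatorname{tr}A^3=\frac{\theta^3}{T^2}\sum_{i,j,k\text{ distinct}}n_in_jn_k .$$

For the triangular input, let $m_i=n_1+\dots+n_i$, and let $\Pi_i$ project onto the span of the $i$th row block of $U$. The $\Pi_i$ are independent. By phase symmetry, $\mathbb E\Pi_i$ is diagonal. It has trace $n_i$ and vanishes on the first $m_{i-1}$ coordinates.

The $i$th diagonal block of $U$ has the singular values of a Gaussian $n_i\times(T-m_{i-1})$ matrix, and it is followed by $M-m_i$ independent Gaussian columns. Each of the last $M-m_i$ diagonal entries of $\mathbb E\Pi_i$ therefore equals $n_i/T_i$, where $T_i=T+M-m_i-m_{i-1}$. Hence
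$$\mathbb E\|A\|^2=2\theta^2\sum_{i<j}\frac{n_in_j}{T_i}=\theta^2\Big(\frac\nu T-\frac{2\eta}{T^2}\Big)+O(T^{-3}).$$
For $i<j<k$ we similarly get $\mathbb E\operatorname{tr}(\Pi_i\Pi_j\Pi_k)=n_in_jn_k/(T_iT_j)$. So the two values of $\mathbb E\Psi_3$ differ by $O(T^{-2})$.

Let $U_{\rm o}$ be the part of $U$ above its diagonal blocks. For both inputs, $\sqrt TA=\theta(U_{\rm o}+U_{\rm o}^\dagger)+O(T^{-1/2})$ in $L^4$. So the two values of $\mathbb E\Psi_4$ are $O(1/T)$ and differ by $O(T^{-3/2})$.

*Relative entropy.* Both inputs have the form $\sqrt\beta\,\Lambda\Phi$, where $\Phi$ is independent of $\Lambda$ and has a uniform row space. The choice $\Lambda=I$ gives the output law $Q$. Put $A'=\theta(\Lambda^\dagger\Lambda-I)$, which has the spectrum of $A$. Given $\Lambda$ and $\Phi$, the matrix $Y\Phi^\dagger/\sqrt{1+\beta}$ has law $\mathcal N_{A'}$, and the rest of $Y$ is independent noise. By data processing,
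$$D\le D(\mathbb E\,\mathcal N_{A'}\|\mathcal N_0).$$
For MAC-USTM, $\mathbb EA'=0$. For the triangular input, $\mathbb EA'=\theta(\sum_i\mathbb E\Pi_i-I)=O(1/T)$.

On $\|A'\|\le1/4$, the likelihood ratio of $\mathcal N_{A'}$ to $\mathcal N_0$ is one plus a term linear in $A'$, up to $O(\|A'\|^2)$ in $L^2(\mathcal N_0)$. The mixture conditioned on this event thus has $\chi^2$-divergence $O(T^{-2})$. By convexity, the complement contributes at most $N\,\mathbb E[d(A);\|A\|>1/4]=O(T^{-2})$. So $D=O(T^{-2})$ for both inputs.

Substituting in (19), we obtain
$$J_{\rm M}=J_0+O(1/T),\qquad J_{\rm M}-J_\triangle=\frac{2\alpha\theta^2\eta}{T^2}+O(T^{-3/2})=\frac{\eta\gamma}T+O(T^{-3/2}).$$
The theorem follows from (13). ∎

## Appendix E: Proof of Theorem 4

Theorem 3 with $\eta=1$ gives the lower bound. For the upper bound, let $T\to\infty$ and consider any feasible inputs with $I(X;Y)\ge TR_{\rm M}$. We use the notation of Appendix C, with $\delta_0$ fixed. Let $\xi_1,\xi_2$ be the normalized rows of Lemma 3, and put $\zeta=A_{12}=\xi_1\xi_2^\dagger/T$.

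For $A=A_{\rm o}$, write $\frac14\mathbb E_G\operatorname{tr}Z^4=\gamma_4|\zeta|^4$. Under MAC-USTM, $\mathbb E|\zeta|^4=2\theta^4/(T(T+1))$, so Appendix D gives
$$J_{\rm M}=J_0+\frac{2\gamma_4+o(1)}T .\tag{20}$$

By Lemma 1, $\lambda=T'\mathbb E\operatorname{tr}B/M+O(\log T)\asymp T$. Our inputs satisfy $J+\lambda|\mathbb E\operatorname{tr}A|\le J_{\rm M}$. Comparing with (18) and using (9), we find
$$D=O(1/T),\qquad \delta=O(1/T),\qquad |\mathbb E\operatorname{tr}A|+\mathbb E[\|A\|;\Omega^c]=O(T^{-2}).$$
Consequently $\mathbb E'\operatorname{tr}A=O(T^{-2})$ and $t_1t_2=\theta^2+O(T^{-2})$. These constants may depend on $\delta_0$.

*Step 1: quadratic forms.* Let $F$ be traceless Hermitian with $\|F\|=1$, and let $g=T|vFv^\dagger|^2/4$. Then $e^g\le1+ge^{T|vFv^\dagger|/4}$, so $\mathbb E_{\rm unif}e^g=1+O(1/T)$ by (16). Now (14) and (15) give $\mathbb E'|\xi_iF\xi_i^\dagger|^2=O(1)$. Since $\|\xi_i\|^2\le2T$ on $\Omega$, it follows that for every matrix $F$,
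$$\mathbb E'|\xi_iF\xi_i^\dagger|^2\lesssim\|F\|^2+|\operatorname{tr}F|^2 .\tag{21}$$
Applying (21) twice gives $\mathbb E'|\xi_1F\xi_2^\dagger|^4\lesssim\|F\|^4$.

*Step 2: the fourth moment of $\zeta$.* Regard $\mathcal R_i=\mathbb E'[(\xi_i^\dagger\xi_i)^{\otimes2}]$ as an operator on the symmetric tensors, a space of dimension $T(T+1)/2$. Its trace is $T^2(1+o(1))$. We show that its traceless part has norm $o(T)$.

A traceless Hermitian operator of unit norm on this space splits orthogonally as $(F\otimes I+I\otimes F)+\mathcal F$. Here $F$ is traceless with $\|F\|\le T^{-1/2}$, and $\mathcal F$ has zero partial trace. By (21), the first summand has inner product $O(\sqrt T)$ with $\mathcal R_i$.

The polynomial $g(\xi)=(\xi\otimes\xi)\mathcal F(\xi\otimes\xi)^\dagger$ is harmonic. On the sphere $|g|\le1$, and Wick's formula gives $\mathbb E_{\rm unif}\,g^2\le4T^{-4}$. For every fixed $k>0$, (14) yields
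$$\mathbb E|g(v)|\le\frac{D+2e^kT^{-2}}k .$$
Thus $\mathbb E|g(v)|=o(1/T)$ uniformly in $\mathcal F$, and (15) gives $\mathbb E'|g(\xi_i)|=o(T)$. This proves the claim, and therefore
$$\mathbb E'|\zeta|^4=T^{-4}\operatorname{tr}\mathcal R_1\mathcal R_2=\frac{2+o(1)}{T^2}.\tag{22}$$

*Step 3: the second moment of $\zeta$.* Let $\tau=T/(1+\beta)=O(1)$, and let $\tilde Y$ consist of the first two rows of $\sqrt\tau\,Y$. For traceless Hermitian $F$ with $\|F\|\le1$, put
$$g_1=\operatorname{tr}(\tilde YF\tilde Y^\dagger),\qquad g_2=\det(\tilde YF\tilde Y^\dagger).$$
Both have bounded second moments given $\Omega$. To see this, let $\xi_3,\xi_4$ be the two scaled noise rows, which also satisfy (21). Step 1 then covers $g_1$ directly. By the Cauchy–Binet formula, $g_2$ is a combination of products $(\xi_iF\xi_k^\dagger)(\xi_jF\xi_l^\dagger)$ with $i\ne j$ and $k\ne l$, whose coefficients are polynomials in the entries of $H$ and their conjugates. If $i=k$ or $j=l$, the two factors are independent and bounded in $L^2$. Otherwise both are bounded in $L^4$.

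The same bounds hold for MAC-USTM, for which $\Omega$ is certain and $\Delta_i=0$. By Pinsker's inequality and $\mathbb P(\Omega^c)\to0$, both conditional output laws are within $o(1)$ of $Q$ in total variation. The two inputs therefore give the same means of $g_1$ and $g_2$ up to $o(1)$, uniformly in $F$.

Since $\mathbb E'g_1=2\operatorname{tr}F(\Delta_1+\Delta_2)$, we get $\|\Delta_1+\Delta_2\|\to0$. Next, let $b(P,P')=\operatorname{tr}(FP)\operatorname{tr}(FP')-\operatorname{tr}(FPFP')$. Because $b(P,P)=0$ when $P$ has rank one,
$$\mathbb E'g_2=\tau^2b(I,I)+2\tau\,b(I,\Sigma_1+\Sigma_2)+2b(\Sigma_1,\Sigma_2).$$
Since $t_i\to1$ and $\|\Delta_i\|=O(1)$, comparison with MAC-USTM gives $b(\Delta_1,\Delta_1)\to0$. Taking $F=\Delta_1/\max(1,\|\Delta_1\|)$, we obtain
$$\|\Delta_1\|^4=\operatorname{tr}\Delta_1^4+o(1).$$
The conditions $\Sigma_1,\Sigma_2\succeq0$ force $\|\Delta_1\|_{\rm op}\le1+o(1)$. Hence $\|\Delta_1\|^2\le1+o(1)$, and (17) gives
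$$\mathbb E'|\zeta|^2\ge\frac{\theta^2}T-\frac{1+o(1)}{T^2}.\tag{23}$$

*Step 4: conclusion.* We apply (10) with the factor $T'-O(1)$. Its remainder has mean $o(1/T)$, because $\mathbb E'\|A\|^3=O(T^{-3/2})$.

The cubic form equals $O(\|A_{\rm d}\|^3)$ plus a bounded multiple of $|\zeta|^2\operatorname{tr}A$. Averaging first over the other user and using (21), we get
$$\mathbb E'[A_{ii}|\zeta|^2]=\frac{\theta^2}T\,\mathbb E'A_{ii}+O(T^{-3}).$$
Thus $\mathbb E'[|\zeta|^2\operatorname{tr}A]=O(T^{-3})$.

The function $\Theta(A)=\mathbb E_G\,d_4(Z)$ is convex and unitarily invariant. Since $A_{\rm o}$ is conjugate to $-A_{\rm o}$ and $d_4(x)+d_4(-x)\ge x^4/2$, we have $\Theta(A_{\rm o})\ge\gamma_4|\zeta|^4$ whenever $|\zeta|<1$. Fix $\epsilon\in(0,1)$ and require $\delta_0\le\epsilon/4$. On $\Omega$, convexity gives
$$\Theta(A)\ge\Theta\big((1-\epsilon)A_{\rm o}\big)-\epsilon\,\Theta\Big(-\frac{1-\epsilon}\epsilon A_{\rm d}\Big)\ge(1-\epsilon)^4\gamma_4|\zeta|^4-O(\epsilon^{-3}\|A_{\rm d}\|^4).$$
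The constants multiplying $\|A_{\rm d}\|^3$ and $\|A_{\rm d}\|^4$ do not depend on $\delta_0$. If $\delta_0$ was chosen small enough in terms of $\epsilon$, then $\Psi_2(A_{\rm d})$ absorbs both errors. By (22) and (23),
$$\mathbb E'\Psi\ge J_0+\frac{2(1-\epsilon)^4\gamma_4-\gamma-o(1)}T .$$
Since $\Psi\ge2J_0$ on $\Omega^c$, the same bound holds for $J$. Letting $\epsilon\to0$ after $T\to\infty$ and using (20), we get $J\ge J_{\rm M}-(\gamma+o(1))/T$. The theorem follows from (13). ∎
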